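# The Longstaff–Schwartz algorithm for Lévy–Meixner systems: A short proof and corrected critical rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Monte Carlo paths a single Longstaff–Schwartz regression needs when the underlying is a Meixner, Poisson, Gamma or Pascal process. The main theorem of Gerhold [*Ann. Appl. Probab.* **21** (2011) 589–608] makes a convergence assertion and a divergence assertion about this problem. We prove the first, in a stronger form, by one estimate of a generating function. The second is false as stated, for all four processes. We replace it by a divergence result that matches our convergence result.

## 1. Introduction

To price an option with early exercise rights by simulation, one has to estimate conditional expectations from sample paths. Longstaff and Schwartz [7] do this by regression on finitely many basis functions. A larger basis reduces the approximation error, but more paths are then needed to control the sampling error.

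Clément, Lamberton and Protter [1] proved convergence for a fixed basis. For a growing basis, Stentoft [10] found that polynomially many paths suffice on a bounded state space; see Zanger [11] for general error estimates. Glasserman and Yu [3], in contrast, showed that $N$ paths support polynomials of degree only about $\log N$ for Brownian motion, and about $\sqrt{\log N}$ for geometric Brownian motion. Gerhold [2] took up their question for four Lévy processes and stated the critical rate $\log N/\log\log N$ for each. His argument expands squares of basis polynomials by linearization formulas adapted from Zeng [12], and estimates the resulting multiple sums process by process.

In the present paper we give a short treatment of the main result of [2], its Theorem 4. That theorem cannot be proved in full, because its divergence assertion is false. We prove its convergence assertion with smaller exponents, which also refutes the divergence assertion, and we find the true thresholds. No linearization coefficients are needed.

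The reduction to fourth moments is that of Glasserman and Yu [3], except that we keep the diagonal entries of the Gram matrix instead of passing to its norm. Estimating polynomials by their generating function on a circle is classical; for Appell systems see Kondratiev, Streit, Westerkamp and Yan [6]. The exponential growth rate of the $L^p$-norms of Laguerre polynomials, for $p>2$ and parameter at least $-1/2$, is in Hormozi and Zhu [4, Section 3.1]. Our lower bound in Section 5 tests against exponential functions as they do.

Section 2 describes the regression problem, and Section 3 lists the classical facts that we use. Section 4 contains the main result and its proof, and locates the error in [2]. Section 5, on which the main result does not depend, computes the critical constant for the Meixner and Gamma processes.

## 2. Paths versus basis functions

Consider an option on a Markov process $S_t$ with exercise dates $0=t_0<t_1<t_2$. For $n=1,2$ and $K\ge1$, let $\psi_n=(\psi_{n0},\dots,\psi_{nK})^{\mathrm T}$ be the vector of basis functions at time $t_n$. As in [2, 3], the final payoff is assumed to be

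$$h_2=\sum_{k=0}^K\beta_k\psi_{2k},$$

and $\beta$ is estimated from $N$ independent paths by

$$\hat\beta=\Psi_1^{-1}\,\frac1N\sum_{i=1}^N h_2\big(S^{(i)}_{t_2}\big)\,\psi_1\big(S^{(i)}_{t_1}\big),\qquad \Psi_1=\mathbf E\big[\psi_1(S_{t_1})\psi_1(S_{t_1})^{\mathrm T}\big].$$

We study the worst-case mean square error

$$\mathrm{MSE}=\sup_{|\beta|=1}\mathbf E\big[|\beta-\hat\beta|^2\big],$$

where $|\cdot|$ is the Euclidean norm. Its limits are taken as $N\to\infty$, with $K$ depending on $N$. Table 1 summarizes the results proved below.

**Table 1.** *Critical number of basis functions for $N$ paths, to first order*

| Process | Basis polynomials | Critical $K$ |
|---|---|---|
| Meixner | Meixner–Pollaczek | $\log N/(4\log\lambda)$, with $\lambda$ as in Theorem 3 |
| Standard Poisson | Charlier | $\log N/\log\log N$ |
| Gamma | Laguerre | $\log N/(4\log 3)$ |
| Pascal | Meixner | $\log N/(2\log\log N)$ |

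## 3. The four Lévy–Meixner systems

Fix $0<\zeta<\pi$ and $0<q<1$, and write $(t)_k=t(t+1)\cdots(t+k-1)$. The four Lévy processes are specified in Table 2. For each of them, $\mathbf E[e^{\theta S_t}]$ is finite for $\theta$ in an open interval $\Theta$ that contains $0$ and does not depend on $t$.

**Table 2.** *The processes*

| Process | Density or mass function of $S_t$ | $\Theta$ |
|---|---|---|
| Meixner | $\dfrac{(2\sin\zeta)^{2t}}{2\pi\Gamma(2t)}e^{(2\zeta-\pi)x}\lvert\Gamma(t+ix)\rvert^2$, $x\in\mathbb R$ | $(-2\zeta,\,2\pi-2\zeta)$ |
| Poisson | $e^{-t}t^x/x!$, $x\in\mathbb N_0$ | $\mathbb R$ |
| Gamma | $x^{t-1}e^{-x}/\Gamma(t)$, $x>0$ | $(-\infty,1)$ |
| Pascal | $(1-q)^t(t)_x\,q^x/x!$, $x\in\mathbb N_0$ | $(-\infty,-\log q)$ |

The associated orthogonal polynomials $p_k(x,t)$ are, in the same order,

$$P_k(x;t,\zeta),\qquad \frac{t^k}{k!}C_k(x,t),\qquad L_k^{(t-1)}(x),\qquad \frac{(t)_k}{k!}M_k(x;t,q),$$

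where $P_k$, $C_k$, $L_k$ and $M_k$ are the Meixner–Pollaczek, Charlier, Laguerre and Meixner polynomials. The basis functions of [2, Table 2] are

$$\psi_{nk}(x)=a_k\,p_k(x,t_n),\tag{3.1}$$

with $a_k$ as in Table 3.

Put $Z_{nk}=p_k(S_{t_n},t_n)$, so that $Z_{n0}=1$. We need three standard properties:

$$F_n(z):=\sum_{k\ge0}Z_{nk}z^k=f(z)^{t_n}e^{g(z)S_{t_n}},\tag{3.2}$$

$$\mathbf E[Z_{nk}Z_{nl}]=\sigma_{nk}\delta_{kl},\tag{3.3}$$

$$\mathbf E[Z_{2k}\mid S_{t_1}]=Z_{1k}.\tag{3.4}$$

The first two are in [5, Sections 9.7, 9.10, 9.12, 9.14]; we have normalized the weights there to total mass one. The third is the martingale property of Schoutens and Teugels [8, 9].

**Table 3.** *Generating functions, squared norms and scaling factors*

| Process | $f(z)$ | $g(z)$ | $\sigma_{nk}$ | $a_k$ |
|---|---|---|---|---|
| Meixner | $(1-2z\cos\zeta+z^2)^{-1}$ | $i\log\dfrac{1-ze^{i\zeta}}{1-ze^{-i\zeta}}$ | $(2t_n)_k/k!$ | $1$ |
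| Poisson | $e^z$ | $\log(1-z)$ | $t_n^k/k!$ | $k!$ |
| Gamma | $(1-z)^{-1}$ | $z/(z-1)$ | $(t_n)_k/k!$ | $1$ |
| Pascal | $(1-z)^{-1}$ | $\log\dfrac{1-z/q}{1-z}$ | $(t_n)_k\,q^{-k}/k!$ | $k!$ |

In every case $g(0)=0$. The functions $f^{t_n}$ and $g$ are analytic, and (3.2) holds, for $|z|<\rho$, where $\rho=q$ in the Pascal case and $\rho=1$ otherwise. In the Poisson case $S_{t_n}$ is a nonnegative integer, so $F_n(z)=e^{t_nz}(1-z)^{S_{t_n}}$ is entire.

Geometric models $e^{S_t}$ with basis functions $\psi_{nk}(\log x)$, as proposed in [2], give the same estimator and are therefore covered as well.

## 4. The single-period problem: Sharp exponents

### 4.1. Main result and reduction to fourth moments

Theorem 4 of [2] asserts that, for $\varepsilon>0$,

- **(C)** $\mathrm{MSE}\to0$ if $N\ge K^{(u+\varepsilon)K}$,
- **(D)** $\mathrm{MSE}\to\infty$ if $N\le K^{(v-\varepsilon)K}$,

where $(u,v)=(8,8)$, $(10,4)$, $(8,8)$, $(11,7)$ for the Meixner, Poisson, Gamma and Pascal process, respectively. The correct statement is the following.

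**Theorem 1.** *Let $S_t$ be the Meixner, Poisson, Gamma or Pascal process, with the basis functions (3.1), and put $w=0,1,0,2$, respectively. There is a constant $c>1$, depending only on the process and on $t_1,t_2$, such that*

$$\frac{c^{-K}K^{wK}}{N}\le\mathrm{MSE}\le\frac{c^KK^{wK}}{N}\qquad\text{for all }K,N\ge1.\tag{4.1}$$

*In particular, (C) and (D) hold with $u=v=w$.*

Since $w\le2$, the theorem contains (C) with the exponents of [2]. It also refutes (D) with those exponents: in all four cases $N=K^{3K}$ satisfies the hypothesis of (D) with $\varepsilon=1$, and yet $\mathrm{MSE}\to0$. For $w=0$ the corrected assertion (D) is vacuous, and Theorem 3 below takes its place.

The last sentence of the theorem follows directly from (4.1). If $N\ge K^{(w+\varepsilon)K}$, then $\mathrm{MSE}\le(c/K^\varepsilon)^K$, which is small for large $K$, while for bounded $K$ we have $\mathrm{MSE}=O(1/N)$. If $N\le K^{(w-\varepsilon)K}$, then $K\to\infty$ and $\mathrm{MSE}\ge(K^\varepsilon/c)^K\to\infty$. Solving $\log N=wK\log K$ for $K$ gives the Poisson and Pascal lines of Table 1.

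We turn to the proof of (4.1). From now on, $c>1$ is a constant that is independent of $K$ and $N$ and may change from line to line. Since $e^{-K}K^K\le K!\le K^K$, it suffices to show that $R_K:=N\cdot\mathrm{MSE}$ satisfies

$$c^{-K}K!^w\le R_K\le c^KK!^w.$$

By (3.3), the matrix $\Psi_1$ is diagonal with entries $a_k^2\sigma_{1k}$. Thus $\hat\beta_k$ is the average of $N$ independent copies of

$$Y_k=\frac{h_2(S_{t_2})Z_{1k}}{a_k\sigma_{1k}}.$$

By (3.4) and (3.3) we have $\mathbf E[Y_k]=\beta_k$, and so

$$R_K=\sup_{|\beta|=1}\sum_{k=0}^K\operatorname{Var}Y_k.\tag{4.2}$$

Table 3 and the inequality $(t)_k\ge t\,(k-1)!$ for $k\geq1$ show that

$$a_K^2\sigma_{2K}\ge c^{-K}K!^w\qquad\text{and}\qquad a_k\sigma_{1k}\ge c^{-K},\quad 0\le k\le K.\tag{4.3}$$

For the lower bound, take $\beta=(0,\dots,0,1)^{\mathrm T}$. Then $Y_0=a_KZ_{2K}$, so

$$R_K\ge\operatorname{Var}Y_0=a_K^2\sigma_{2K}\ge c^{-K}K!^w.$$

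For the upper bound, put $\mu_{jk}=\mathbf E[Z_{2j}^2Z_{1k}^2]$. If $|\beta|=1$, the Cauchy–Schwarz inequality gives $h_2(S_{t_2})^2\le\sum_{j\le K} a_j^2Z_{2j}^2$. Hence, by (4.2) and (4.3),

$$R_K\le\sum_{j,k=0}^K\frac{a_j^2\mu_{jk}}{(a_k\sigma_{1k})^2}\le c^K\max_{j,k\le K}a_j^2\mu_{jk}.\tag{4.4}$$

### 4.2. One moment bound for all four cases

**Lemma 2.** *Let $0<r_1,r_2<\rho$; in the Poisson case any $r_1,r_2>0$ are allowed. Then*

$$\mu_{jk}\le r_2^{-2j}r_1^{-2k}\sup_{|z_1|=r_1,\ |z_2|=r_2}\mathbf E\big[|F_1(z_1)F_2(z_2)|^2\big].$$

*Proof.* On each sample path, Parseval's identity gives

$$Z_{nl}^2\,r_n^{2l}\le\int_0^1\big|F_n(r_ne^{2\pi is})\big|^2\,ds.$$

Multiply the inequalities for $(n,l)=(1,k)$ and $(2,j)$, take expectations and apply Tonelli's theorem. ∎

Call $r\in(0,\rho)$ *admissible* if $4\operatorname{Re}g(z)\in\Theta$ whenever $|z|=r$. All small $r$ are admissible, because $g(0)=0$. For admissible $r$, the function

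$$\mathbf E\big[|F_n(z)|^4\big]=|f(z)|^{4t_n}\,\mathbf E\big[e^{4\operatorname{Re}g(z)\,S_{t_n}}\big]$$

is finite and continuous on the circle $|z|=r$, and hence bounded there. Lemma 2 with $r_1=r_2=r<1$ and the Cauchy–Schwarz inequality yield

$$\mu_{jk}\le c\,r^{-4K},\qquad j,k\le K,\tag{4.5}$$

where $c$ depends on $r$. By (4.4),

$$R_K\le c^Ka_K^2.$$

This is the required upper bound in the Meixner, Gamma and Pascal cases. In the Poisson case it gives the exponent $2$. So assertion (C) of [2] is now proved for all four processes.

### 4.3. The sharp exponent in the Poisson case

To lower the exponent from $2$ to $1$, take $r_1=1$ and $r_2=\sqrt K$ in Lemma 2. On these circles $|1-z_1|^2\le4$ and $|1-z_2|^2\le4K$. Since $S_{t_1}\le S_{t_2}$,

$$\mathbf E\big[|F_1(z_1)F_2(z_2)|^2\big]\le e^{2t_1+2t_2\sqrt K}\,\mathbf E\big[(16K)^{S_{t_2}}\big]=e^{2t_1+2t_2\sqrt K+t_2(16K-1)}\le c^K.$$

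For $j,k\le K$ we have $j!\le K^j$, and therefore

$$a_j^2\mu_{jk}\le c^Kj!^2K^{-j}\le c^KK!.$$

Inserting this into (4.4) finishes the proof of Theorem 1. ∎

### 4.4. Side remark: The source of the discrepancy

The argument of [2] rests on the expansion $\psi_{nk}^2=\sum_i d_{ki}(t_n)\psi_{ni}$. By (3.2), $p_k$ has leading coefficient $g'(0)^k/k!$. Comparing leading coefficients therefore gives

$$d_{k,2k}(t_n)=\binom{2k}{k}\frac{a_k^2}{a_{2k}}.$$

In the Poisson case this equals $1$. Formula (5.3) of [2] gives $(2k)!\,t_n^{2k}$ instead. That number is the inner product $\mathbf E[\psi_{nk}(S_{t_n})^2\psi_{n,2k}(S_{t_n})]$, which has not been divided by the squared norm of $\psi_{n,2k}$. The lower bound in [2, Section 5.2] uses this coefficient twice, and so acquires a spurious factor $(2K)!^2$. Formulas (5.4)–(5.6) of [2], for the other three processes, fail the same test.

The tridiagonal Gram matrix in the Gamma case of [2] has a separate cause. It corresponds to the weight $x^te^{-x}$, whereas the density of $S_t$ is proportional to $x^{t-1}e^{-x}$.

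Reading the Meixner–Pollaczek and Laguerre polynomials as monic would not rescue (D). This amounts to taking $a_k=k!/g'(0)^k$, for which the proof above gives (4.1) with $w=2$.

## 5. The Meixner and Gamma cases: The critical constant

For these two processes, Theorem 1 says that exponentially many paths suffice. We now show that exponentially many are needed, and identify the base.

**Theorem 3.** *Put $\lambda=1+2\cos\big(\tfrac12\min\{\zeta,\pi-\zeta\}\big)$ for the Meixner process and $\lambda=3$ for the Gamma process. Then $R_K^{1/K}\to\lambda^4$ as $K\to\infty$. Consequently, for every $\delta>0$,*

$$\mathrm{MSE}\to0\ \text{ if }\ K\le(1-\delta)\frac{\log N}{4\log\lambda},\qquad \mathrm{MSE}\to\infty\ \text{ if }\ K\ge(1+\delta)\frac{\log N}{4\log\lambda}.$$

*Proof.* Here $a_k=1$, and $\sigma_{1k}\ge1/(cK)$ for $k\le K$. Solving $\theta=g(z)$ for $z$ shows that $\tau(g(z))=z$ for $|z|<1$, where

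$$\tau(\theta)=\frac{\sin(\theta/2)}{\sin(\zeta+\theta/2)}\quad\text{(Meixner)},\qquad \tau(\theta)=\frac{\theta}{\theta-1}\quad\text{(Gamma)}.$$

The function $\tau$ is real analytic on $\Theta$. Let $b$ be a finite endpoint of $\Theta$. In the Gamma case $b=1$. In the Meixner case $\zeta+b/2\in\{0,\pi\}$, so the denominator of $\tau(\theta)$ is $\pm\sin((b-\theta)/2)$. In both cases it follows that

$$|\tau(3b/4)|=\frac1{|\tau(b/4)|}=:\lambda_b,\tag{5.1}$$

with $\lambda_b=3$ for the Gamma process and $\lambda_b=\sin(3b/8)/\sin(b/8)=1+2\cos(b/4)$ for the Meixner process. Thus $\lambda_b>1$ and $\lambda=\max_b\lambda_b$.

*Upper bound.* For real $x$ and $y$ we have $|\tau(x+iy)|^2=(A+D)/(B+D)$, where $(A,B,D)$ equals

$$\big(\sin^2\tfrac x2,\ \sin^2(\zeta+\tfrac x2),\ \sinh^2\tfrac y2\big)\quad\text{(Meixner)},\qquad \big(x^2,\ (x-1)^2,\ y^2\big)\quad\text{(Gamma)}.$$

Suppose that $|z|<1$ and $g(z)=x+iy$ with $x=b/4$. Then $A/B=\lambda_b^{-2}<1$ by (5.1), and so

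$$|z|^2=\frac{A+D}{B+D}\ge\frac AB\ge\lambda^{-2}.$$

Hence, on the disc $|z|<1/\lambda$, the continuous function $4\operatorname{Re}g$ never equals an endpoint of $\Theta$. It vanishes at the origin, so it maps this disc into $\Theta$. Every $r<1/\lambda$ is therefore admissible. For such $r$, (4.5) and the first inequality in (4.4) give $R_K\le cK^4r^{-4K}$. Thus $\limsup R_K^{1/K}\le\lambda^4$.

*Lower bound.* Take $\beta=(0,\dots,0,1)^{\mathrm T}$ in (4.2), and this time keep the term $k=K$. By (3.4) and Jensen's inequality, $\mathbf E[Z_{2K}^2\mid S_{t_1}]\ge Z_{1K}^2$. Hence

$$R_K\ge\frac{\mu_{KK}}{\sigma_{1K}^2}-1\ge\frac{\mathbf E[Z_{1K}^4]}{\sigma_{1K}^2}-1.\tag{5.2}$$

Since $\sigma_{1k}$ grows at most polynomially in $k$, the series (3.2) converges in $L^2$ for $|z|<1$. So (3.3) gives $\mathbf E[Z_{1K}F_1(z)]=\sigma_{1K}z^K$ and $\mathbf E[F_1(z)]=1$. Dividing the first identity by the second and putting $z=\tau(\theta)$, we obtain

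$$\mathbf E\big[Z_{1K}e^{\theta S_{t_1}}\big]=\sigma_{1K}\,\tau(\theta)^K\,\mathbf E\big[e^{\theta S_{t_1}}\big]$$

for small real $\theta$. Both sides are real analytic on $\Theta$, so the identity holds on all of $\Theta$. If $4\theta/3\in\Theta$, Hölder's inequality now yields

$$\mathbf E[Z_{1K}^4]\ge\frac{\mathbf E[Z_{1K}e^{\theta S_{t_1}}]^4}{\mathbf E[e^{4\theta S_{t_1}/3}]^3}\ge c^{-1}\sigma_{1K}^4\,\tau(\theta)^{4K},$$

where $c$ depends on $\theta$. By (5.2), $R_K\ge c^{-1}K^{-2}\tau(\theta)^{4K}-1$. Thus $\liminf R_K^{1/K}\ge\tau(\theta)^4$ whenever $4\theta/3\in\Theta$ and $|\tau(\theta)|>1$. Choose $b$ with $\lambda_b=\lambda$ and let $\theta\to3b/4$. By (5.1), $\liminf R_K^{1/K}\ge\lambda^4$.

The statements about the error follow from $\mathrm{MSE}=R_K/N$. ∎

## 6. Conclusion

The convergence assertion of [2, Theorem 4] follows from Parseval's identity and the existence of a small exponential moment. The true thresholds are lower than those stated there. For the Poisson and Pascal processes the order $\log N/\log\log N$ is correct, with the constants $1$ and $1/2$. For the Meixner and Gamma processes the critical number of basis functions is of order $\log N$, as it is for Brownian motion [3].

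We have treated a single regression only. The results of [2] on bounded state spaces and its multi-period upper bound are not contradicted by ours. We leave open the question of the sharp constants for several periods.
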